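\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amscd}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}

\begin{document}
\title[The first deficiency module of subcanonical schemes]
{On the first deficiency module of codimension-two subcanonical schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
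\subjclass[2020]{Primary: 14M10; Secondary: 13C40, 14M07}

\begin{abstract}
Let $X\subseteq\PP^n$, $n\geq4$, be subcanonical and locally a complete
intersection of codimension two. Kummini and Subramanian found two conditions
on $\HH^1_*(\cI_X)$, one on its initial degree and one on its socle, that force
$X$ to be a complete intersection when $X$ lies on a hypersurface of small
degree. We give short proofs of both over any field. The first uses the trace
of a separable field extension in place of the direct summand theorem. The
second uses a count of linear forms in place of the syzygy theorem and an
analysis of ideals of small multiplicity. We also show that the hypothesis on
the hypersurface can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

According to a conjecture of Hartshorne~\cite{Har74}, every smooth subvariety
of codimension two in $\PP^n$, $n\geq7$, should be a complete intersection.
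Over $\mathbb C$ such a variety is known to be subcanonical, and this leads one
to ask how much cohomology of a subcanonical scheme has to vanish for it to be
a complete intersection. Chiantini and Valabrega~\cite{CV87} gave an answer for
curves in $\PP^3$, which Kummini and Subramanian~\cite{KS25} carried over to
$n\geq4$. Our purpose is to give simpler proofs of the two main theorems
of~\cite{KS25}.

The following notation is fixed throughout. We work in
$\PP^n=\operatorname{Proj}R$, where $R=\Bbbk[x_0,\dots,x_n]$, the field $\Bbbk$
is arbitrary, and $n\geq4$. We abbreviate $\cO_{\PP^n}$ to $\cO$. A closed
subscheme $Z$ has ideal sheaf $\cI_Z$, saturated ideal $I_Z$ and \emph{first
deficiency module} $M_1(Z)=\bigoplus_j\HH^1(\cI_Z(j))$. The \emph{socle}
$\soc M_1(Z)$ consists of the elements killed by all linear forms. By $X$ we
always mean a local complete intersection subscheme of pure codimension two
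that is \emph{subcanonical}, so that $\omega_X\simeq\cO_X(a_X)$ for an integer
$a_X$. It need not be reduced or irreducible. The minimal generators of $I_X$
have degrees $d_1\leq d_2\leq\cdots$, and $X$ is a \emph{complete intersection}
if there are only two of them.

\begin{theorem}\label{thm:main}
If $2d_1\leq a_X+n+2$ and $\HH^1(\cI_X(d_1-2))=0$, then $X$ is a complete
intersection.
\end{theorem}

This contains \cite[Theorem~1.1]{KS25}, in which $\HH^1(\cI_X(j))$ is assumed
to vanish for all $j\leq d_1-2$.

\begin{theorem}\label{thm:socle}
If $X$ is not a complete intersection, then $\soc M_1(X)$ is zero in every
degree less than $\max\{a_X+n+2-d_1,\ d_3-2\}$.
\end{theorem}

This is \cite[Theorem~1.2]{KS25}, without the assumption $2d_1\leq a_X+n+2$
made there. As in~\cite{KS25}, the two theorems have the following consequence.

\begin{corollary}\label{cor:both}
Each of the following conditions implies that $X$ is a complete intersection.
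\begin{enumerate}
\item\label{cor:gap}
$2d_1\leq a_X+n+2$, and $M_1(X)_j=0$ for at least one $j$ in the range
\[
d_1-2\leq j\leq\max\{a_X+n+2-d_1,\ d_3-2\}.
\]
\item\label{cor:buchs}
$2d_1\leq a_X+n+1$, and all cubic forms annihilate $M_1(X)$.
\end{enumerate}
\end{corollary}

Part~\eqref{cor:gap} is \cite[Corollary~1.4]{KS25}. Part~\eqref{cor:buchs} is
the statement that Kummini and Subramanian combine with a result of Ellia and
Sarti~\cite[Proposition~13]{ES99} to settle the case of smooth $3$-Buchsbaum
varieties of codimension two in $\PP^n$, $n\geq6$.

Finally, a separate argument removes the inequality from
Theorem~\ref{thm:main}. The proofs of the results above do not use it.

\begin{theorem}\label{thm:general}
If $\HH^1(\cI_X(d-2))=0$ for $d=\min\{d_1,\ a_X+n+1\}$, then $X$ is a complete
intersection.
\end{theorem}

Section~\ref{sec:prelim} recalls Serre's construction and proves three lemmas.
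Section~\ref{sec:zero} attaches a second subscheme $Z$ to $X$.
Theorems~\ref{thm:main} and~\ref{thm:socle} and the corollary are proved in
Section~\ref{sec:proofs}. In Section~\ref{sec:compare} we say what is taken
from earlier work and what has been simplified. Theorem~\ref{thm:general} is
proved in Section~\ref{sec:general}.

\section{Preliminaries}\label{sec:prelim}

Extending $\Bbbk$ preserves the hypotheses on $X$. It changes neither the
degrees $d_i$ nor the Hilbert functions of $M_1(X)$ and its socle. We therefore
take $\Bbbk$ to be algebraically closed. The dual of a vector space $V$ is
written $V'$. We use freely that $\HH^i(\cO(j))=0$ for $0<i<n$ and all $j$. In
particular,
\[
M_1(Z)_j=\operatorname{coker}\bigl(R_j\to\HH^0(\cO_Z(j))\bigr)
\]
for every closed subscheme $Z$.

Apart from textbook facts such as Serre duality on projective space
\cite[III.7.1]{Har77}, the only result we quote is Serre's construction; see
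\cite[Chapter~I, \S5.1]{OSS} or \cite[Theorem~1.1]{Arr07}.

\begin{proposition}[Serre]\label{prop:serre}
Let $X\subseteq\PP^n$ be a local complete intersection of codimension two with
$\omega_X\simeq\cO_X(a_X)$, and put $e=a_X+n+1$. There are a rank-two vector
bundle $\cE$ with $\det\cE=\cO(-e)$ and an exact sequence
\[
0\to\cO(-e)\to\cE\to\cI_X\to0.
\]
\end{proposition}

Of the three lemmas below, Theorem~\ref{thm:main} needs only the first.

\begin{lemma}\label{lem:trace}
If $Z\subseteq\PP^n$ is a closed subscheme of dimension $n-2$, then
$\HH^{n-2}(\cO_Z(1-n))\neq0$.
\end{lemma}

\begin{proof}
The functor $\HH^{n-2}$ is right exact on $Z$. Passing to a reduced component
of dimension $n-2$, we may therefore assume that $Z$ is integral. Choose a
smooth point $z\in Z$. A general line misses both $Z$ and its embedded tangent
space at $z$, because these have codimension two. Projection from that line is
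a finite morphism $\pi\colon Z\to\PP^{n-2}$ that pulls $\cO_{\PP^{n-2}}(1)$
back to $\cO_Z(1)$ and is \'etale at $z$. The extension of function fields is
thus separable, so its trace is not the zero map. Since $\PP^{n-2}$ is normal,
the trace restricts to a non-zero map $\pi_*\cO_Z\to\cO_{\PP^{n-2}}$. As
$\omega_{\PP^{n-2}}=\cO_{\PP^{n-2}}(1-n)$, Serre duality on $\PP^{n-2}$ gives
\[
\HH^{n-2}(\cO_Z(1-n))'\simeq\Hom(\pi_*\cO_Z,\cO_{\PP^{n-2}})\neq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:positive}
Let $Z\subseteq\PP^n$ be a closed subscheme of pure codimension two without
embedded points. Then $(\soc M_1(Z))_j=0$ for $j\leq0$.
\end{lemma}

\begin{proof}
Let $u\in\HH^0(\cO_Z(j))$, $j\leq0$, represent an element of the socle. Any two
components of $Z$ meet, since $n\geq4$. Hence the restriction of $u$ to
$Z_\red$ is constant if $j=0$; it is zero if $j<0$. Subtracting a constant in
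the first case, we may assume that $u$ vanishes on $Z_\red$.

For each $\ell\in R_1$, the section $\ell u$ is then the restriction to $Z$ of
a form of degree $j+1\leq1$ that vanishes on $Z_\red$. Such forms make up a
vector space of dimension at most two. So the linear map $\ell\mapsto\ell u$
has rank at most two, and $u$ is killed by $n-1\geq3$ independent linear forms.
Thus the support of $u$ has codimension at least three in $\PP^n$. All
associated points of $Z$ have codimension two, so $u=0$.
\end{proof}

\begin{lemma}\label{lem:third}
If $I_X$ has at least three minimal generators, then $(\soc M_1(X))_j=0$ for
$j<d_3-2$.
\end{lemma}

\begin{proof}
Let $f_1,f_2$ be the first two generators, and let $W\supseteq X$ be the scheme
they define. Since $R$ is factorial, the relations between $f_1$ and $f_2$ are
the multiples of a single one. This gives an exact sequence
$0\to\cO(-t)\to\cO(-d_1)\oplus\cO(-d_2)\to\cI_W\to0$ for some $t$, and so
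$M_1(W)=0$.

Let $u\in\HH^0(\cO_X(j))$ represent an element of the socle, say
$x_iu=g_i|_X$ with $g_i\in R_{j+1}$. The forms $x_kg_i-x_ig_k$ belong to $I_X$
and have degree $j+2<d_3$, so they belong to $(f_1,f_2)$. The fractions
$g_i/x_i$ therefore glue to a section of $\cO_W(j)$ that extends $u$. As
$M_1(W)=0$, this section comes from $R_j$, and hence so does $u$.
\end{proof}

\section{A zero scheme}\label{sec:zero}

Let $e$ and $\cE$ be as in Proposition~\ref{prop:serre}. Taking cohomology
there, we obtain an exact sequence and an isomorphism of graded $R$-modules:
\begin{equation}\label{eq:modules}
0\to R(-e)\to\Gamma_*(\cE)\to I_X\to0,
\qquad \HH^1_*(\cE)\simeq M_1(X).
\end{equation}
So $d=\min\{d_1,e\}$ is the least integer for which $\cE(d)$ has a non-zero
section. Put
\[
\cF=\cE(d),\qquad c=2d-e,
\]
so that $\det\cF=\cO(c)$. Fix a non-zero section $s$ of $\cF$, and let $Z$ be
its zero scheme.

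\begin{lemma}\label{lem:zero}
If $X$ is not a complete intersection, then $Z$ is a non-empty local complete
intersection of pure codimension two, and there is an exact sequence
\begin{equation}\label{eq:koszul}
0\to\cO(-c)\to\cF^*\to\cI_Z\to0.
\end{equation}
\end{lemma}

\begin{proof}
If $Z$ were empty, $\cF$ would be an extension of $\cO(c)$ by $\cO$, and hence
their direct sum. By~\eqref{eq:modules}, $I_X$ would then have two generators.
If $Z$ contained a hypersurface, dividing $s$ by its equation would contradict
the minimality of $d$. So at each point of $Z$ the two local components of $s$
form a regular sequence, and \eqref{eq:koszul} is the Koszul complex of $s$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $d_1\leq2d_1-1\leq e$, so $d=d_1$ and $c\leq1$. Suppose that $X$ is not
a complete intersection. By~\eqref{eq:modules}, Serre duality
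and~\eqref{eq:koszul}, there are maps
\[
\HH^1(\cI_X(d_1-2))'\simeq\HH^1(\cF(-2))'\simeq\HH^{n-1}(\cF^*(1-n))
\longrightarrow\HH^{n-1}(\cI_Z(1-n)).
\]
The arrow is surjective, because $\HH^n(\cO(1-n-c))=0$ when $c\leq1$. Its
target is isomorphic to $\HH^{n-2}(\cO_Z(1-n))$, which is non-zero by
Lemma~\ref{lem:trace}. Hence $\HH^1(\cI_X(d_1-2))\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:socle}]
Since $\cF^*\simeq\cF(-c)=\cE(e-d)$, it follows from \eqref{eq:koszul}
and~\eqref{eq:modules} that
\[
M_1(Z)\simeq\HH^1_*(\cF^*)\simeq M_1(X)(e-d).
\]
Being a local complete intersection, $Z$ has no embedded points. By
Lemma~\ref{lem:positive}, $\soc M_1(X)$ is zero in all degrees $j\leq e-d$.
These include all $j<e+1-d_1=a_X+n+2-d_1$. The degrees $j<d_3-2$ are covered by
Lemma~\ref{lem:third}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:both}]
Suppose that $X$ is not a complete intersection, and put
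$b=\max\{e+1-d_1,\ d_3-2\}$. In both cases Theorem~\ref{thm:main} provides a
non-zero $v\in M_1(X)_{d_1-2}$. By Theorem~\ref{thm:socle}, every non-zero
homogeneous element of degree less than $b$ has a non-zero product with some
linear form. Therefore $R_{j-d_1+2}\,v\neq0$ for $d_1-2\leq j\leq b$. This
rules out~\eqref{cor:gap}. In case~\eqref{cor:buchs} we have $b\geq d_1+1$, so
$R_3\,v\neq0$, again a contradiction.
\end{proof}

\section{Comparison with earlier proofs}\label{sec:compare}

The plan of passing from $X$ to $Z$, and of looking at the top cohomology of
$\cO_Z$ and the socle of $M_1(Z)$, is that of~\cite{KS25}. There $Z$ is built
from graded modules, with the help of the conditions $(S_k)$ and their
description by $\operatorname{Ext}$ modules. Section~\ref{sec:zero} uses
instead the classical zero scheme of a section of the least twist; see
\cite[Remark~1.0.1]{Har78}, and \cite{Ell19,VV07} for its use in similar
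questions on $\PP^3$.

For Theorem~\ref{thm:main}, the proof in~\cite{KS25} computes $\omega_Z$,
applies duality on $Z$, and contradicts a lower bound on the $a$-invariant.
That bound, which for $R/I_Z$ amounts to Lemma~\ref{lem:trace}, is derived from
Hochster's direct summand theorem~\cite{Hoc73}. The observation made here is
that no splitting of $\cO_{\PP^{n-2}}\to\pi_*\cO_Z$ is needed. Any non-zero map
in the opposite direction will do, and the classical trace map supplies one
even when the characteristic divides the degree of $\pi$. Moreover, once
duality is applied to $\cF$, the sheaf $\omega_Z$ plays no role. The argument
applies unchanged to $n=3$, the case treated in~\cite[Theorem~6]{CV87}.
Valabrega and Valenzano~\cite{VV07} give elementary proofs of several
non-vanishing theorems on $\PP^3$, but remark that their method does not reach
this twist for non-stable bundles.

For Theorem~\ref{thm:socle}, the proof in~\cite{KS25} first obtains
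Lemma~\ref{lem:third}, for arbitrary saturated ideals, from Koszul homology and
a spectral sequence. We have kept its idea of comparing an ideal with the
subideal on the first two generators. It then shows that $I_Z$ cannot contain
three independent quadrics. That step uses Theorem~\ref{thm:main}, the
Evans--Griffith syzygy theorem~\cite{EG81}, Engheta's classification of double
structures on a linear space~\cite{Eng07}, and a case analysis in multiplicity
three. Lemma~\ref{lem:positive} replaces the whole step. It is the one place in
Sections~\ref{sec:prelim}--\ref{sec:proofs} where $n\geq4$ is needed, and it
fails for two skew lines in $\PP^3$.

\section{The hypothesis on $d_1$}\label{sec:general}

We now prove Theorem~\ref{thm:general}. The use of Frobenius below is familiar
from the canonical element theorem~\cite{Hoc83} and from the theory of order
ideals that underlies~\cite{EG81}; see also~\cite{Ara06}. It is short here
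because $Z$ is Cohen--Macaulay. For $n=3$ in characteristic zero, the statement
follows from the results proved and recalled in~\cite{VV07}. Roggero and
Valabrega~\cite{RV94} study vanishing of intermediate cohomology on $\PP^n$. We
have not been able to consult that paper, and we claim no priority for the
statement.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Section~\ref{sec:zero}, a counterexample yields a rank-two bundle $\cF$ with
\begin{equation}\label{eq:two}
\HH^0(\cF(-1))=\HH^1(\cF(-2))=0
\end{equation}
and a section $s\neq0$ whose zero scheme $Z$ is non-empty. We show that no such
pair $(\cF,s)$ exists.

We may assume that $\operatorname{char}\Bbbk=p>0$. Indeed, the pair is defined
over a finitely generated subring $A\subseteq\Bbbk$. By semicontinuity,
\eqref{eq:two} and $s\neq0$ hold on the fibres over a dense open subset of
$\operatorname{Spec}A$. The zero scheme of $s$ is proper over $A$ and meets the
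generic fibre, so it meets every fibre. Now pass to a geometric fibre over a
closed point of that open set. Since $\HH^0(\cF(-1))=0$, the scheme $Z$ is
again a local complete intersection of pure dimension $r=n-2$.

Write $\Omega^i=\Omega^i_{\PP^n}$, and consider the exterior powers of the
Euler sequence,
\begin{equation}\label{eq:euler}
0\to\Omega^{i+1}\to\cO(-i-1)^{\oplus\binom{n+1}{i+1}}\to\Omega^i\to0,
\qquad 0\leq i<n.
\end{equation}
Their connecting maps $\HH^i(\Omega^i)\to\HH^{i+1}(\Omega^{i+1})$ are
isomorphisms. Let $\eta\in\HH^r(\Omega^r)$ be the image of $1\in\HH^0(\cO)$
under the first $r$ of them. The last two sequences and the map
$s\colon\cF^*\to\cO$ give a commutative square
\[
\begin{CD}
\HH^r(\cF^*\otimes\Omega^r)@>>>\HH^n(\cF^*\otimes\Omega^n)\\
@VsVV @VVsV\\
\HH^r(\Omega^r)@>{\sim}>>\HH^n(\Omega^n).
\end{CD}
\]
The top map is surjective, because $\HH^{n-1}(\cF^*(1-n))$ and
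$\HH^n(\cF^*(-n))$ vanish by~\eqref{eq:two} and duality. The right map is
surjective, being dual to the injection $\HH^0(\cO)\to\HH^0(\cF)$. So $\eta$
lies in the image of the left map. Since $s|_Z=0$, the restriction of $\eta$ to
$\HH^r(Z,\Omega^r|_Z)$ is zero.

As $Z$ is Cohen--Macaulay of pure dimension $r$, there is a power $q$ of $p$
such that $\HH^i(\cO_Z(-t))=0$ for all $i<r$ and $t\geq q$
\cite[III.7.6(b)]{Har77}. Let $\varphi\colon Z\to\PP^n$ be the absolute
$q$-power Frobenius of $Z$ followed by the inclusion. Then $\varphi^*\eta=0$
and $\varphi^*\cO(1)=\cO_Z(q)$. The sequences~\eqref{eq:euler} split locally,
so their pull-backs under $\varphi$ are exact. By the choice of $q$, the
resulting connecting maps
\[
\HH^0(\cO_Z)\to\HH^1(\varphi^*\Omega^1)\to\cdots\to\HH^r(\varphi^*\Omega^r)
\]
are all injective. Their composite sends $1$ to $\varphi^*\eta=0$, which is
impossible since $Z\neq\varnothing$.
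\end{proof}

Starting the proof of Corollary~\ref{cor:both} in degree $d-2$, we see that the
inequality $2d_1\leq a_X+n+2$ can be omitted from part~\eqref{cor:gap} as well.
For example, a Horrocks--Mumford surface $X\subseteq\PP^4_{\mathbb C}$ has
$a_X=0$ and $d_1=5$, so it violates that inequality. Theorem~\ref{thm:general}
still gives $\HH^1(\cI_X(3))\neq0$, in agreement with the dimension $10$
recorded in~\cite[\S6]{KS25}.

\end{document}
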